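\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{Sthm}{Theorem}
\renewcommand{\theSthm}{\Alph{Sthm}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Defn}[Lem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\sqrt{t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[1]{\| #1 \|}

\begin{document}

\title[Hardy spaces and systems of harmonic functions]{Hardy spaces and systems of harmonic functions: a criterion, and manifolds with arbitrary ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e^{-tL}$ be a semigroup with Gaussian upper bounds on a doubling space, and let $V$ be a finite-dimensional space of $L$-harmonic functions. We give a condition under which the maximal Hardy space $H^1_L$ is generated by atoms whose only cancellation is orthogonality to $V$. On connected spaces the condition is also necessary. For one harmonic function, it removes the reverse H\"older assumption from a theorem of Preisner and Sikora and gives all size exponents $1<r\le\infty$. It also shows that, on a doubling manifold with Gaussian upper bounds, $H^1_L$ is the Coifman--Weiss space exactly when the Poincar\'e inequality holds.

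We then describe $H^1_L$ on every connected sum of $k$ manifolds satisfying the parabolic Harnack inequality, using atoms with $k$ cancellation conditions. No symmetry, global doubling or non-parabolicity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and assumptions}

The classical space $H^1(\RR^n)$ can be described by the heat maximal function \cite{FS} or by atoms of mean zero \cite{Co,La}. The first description makes sense for any semigroup $e^{-tL}$. If $L$ is self-adjoint and has Gaussian upper bounds, the resulting space has atoms of the form $a=Lb$, see \cite{HLMMY,SY}. In several situations this requirement can be replaced by orthogonality to one or two harmonic functions \cite{DP,PSY,PS}. Our aim is to determine exactly when such a replacement is possible, and to carry it out on general manifolds with ends.

Let $(X,d,\mu)$ be a metric measure space in which balls have finite positive measure, $\mu(X)=\infty$, and
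\begin{equation}\label{doubling}
\mu(B(x,R))\le C(R/\rho)^D\mu(B(x,\rho)),\qquad x\in X,\ 0<\rho\le R.
\end{equation}
Let $T_t=e^{-tL}$ be a strongly continuous semigroup on $L^1(\mu)$ whose kernel satisfies
\begin{equation}\tag{UG}\label{UG}
|T_t(x,y)|\le C\mu(B(x,\st))^{-1}\exp\Big(-\frac{d(x,y)^2}{Ct}\Big).
\end{equation}
The kernel need not be symmetric or positive. We write $T_t^*g(y)=\int T_t(x,y)g(x)\,d\mu(x)$. Put $M_Lf=\sup_{t>0}|T_tf|$, where it suffices to take rational $t$, and
$$H^1_L(X)=\{f\in L^1(\mu):\ \norm{f}_{H^1_L}:=\norm{M_Lf}_1<\infty\}.$$
In \cite{PSY,PS} the Hardy space is the completion of $H^1_L\cap L^2$. Our theorems hold with either definition, because bounded atoms belong to $L^2$.

\begin{Defn}
A finite-dimensional space $V$ of functions that are bounded on balls is a \emph{harmonic system} if, for all $v\in V$, $t>0$ and balls $B$ of radius $\rho$,
\begin{equation}\tag{H}\label{H}
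\norm{v-T_t^*(v\one_{2B})}_{L^\infty(B)}\le C\frac{\st}{\rho}\norm{v}_{L^\infty(2B)}.
\end{equation}
We write $a\perp V$ if $\int av\,d\mu=0$ for all $v\in V$.
\end{Defn}

This is a local form of the equation $T_t^*v=v$. For self-adjoint $L$ it is satisfied by the usual $L$-harmonic functions, see Lemma \ref{lem_sa}. The atoms are those of \cite{PS}.

\begin{Defn}\label{def_atoms}
Let $1<r\le\infty$ and $1/r+1/r'=1$. A function $a$ is a $(\mu;V;r)$-atom if there is a ball $B$ such that
$$a=0\text{ outside }B,\qquad \norm{a}_r\le\mu(B)^{-1/r'},\qquad a\perp V.$$
The space $H^1_{at}(\mu;V;r)$ consists of the sums $\sum\lambda_ja_j$ of such atoms with $\sum|\lambda_j|<\infty$. Its norm is the infimum of $\sum|\lambda_j|$.
\end{Defn}

\subsection{The criterion}

Consider the following decay condition: there are $C,\delta>0$ such that
\begin{equation}\tag{DC}\label{DC}
\norm{T_ta}_1\le C(\rho/\st)^\delta\norm{a}_1,\qquad t>0,
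\end{equation}
whenever $a\in L^1(\mu)$ vanishes outside a ball of radius $\rho$ and $a\perp V$. Put
$$\osc_Bg=\inf_{v\in V}\norm{g-v}_{L^\infty(B)}=\sup\Big\{\Big|\int ag\,d\mu\Big|:\ a\in L^1(B),\ \norm a_1\le1,\ a\perp V\Big\}.$$
Then \eqref{DC} is equivalent to a H\"older estimate modulo $V$:
\begin{equation}\label{DC'}
\osc_{B(x,\rho)}T_t^*g\le C(\rho/\st)^\delta\norm g_\infty,\qquad g\in L^\infty(\mu).
\end{equation}

\begin{Sthm}\label{thmA}
Assume \eqref{doubling} and \eqref{UG}, and let $V$ be a harmonic system. Consider the statements:
\begin{enumerate}
\item[(a)] \eqref{DC} holds;
\item[(b)] $H^1_L(X)=H^1_{at}(\mu;V;r)$, with equivalent norms, for every $r\in(1,\infty]$;
\item[(c)] $H^1_{at}(\mu;V;r)\subseteq H^1_L(X)$ for some $r\in(1,\infty]$.
\end{enumerate}
Then {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If $X$ is connected, all three are equivalent.
\end{Sthm}

The proof is in Section \ref{sec2}. It does not use the earlier characterizations of $H^1_L$.

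\subsection{Operators related to one harmonic function}

Let $L$ be non-negative and self-adjoint on $L^2(\mu)$, with a non-negative heat kernel satisfying \eqref{UG}. Let $h$ be positive a.e.\ and bounded on balls, with $T_th=h$ for all $t>0$. Write $d\mu_w=w\,d\mu$. The basic hypothesis of \cite{PSY,PS} is
\begin{equation}\tag{ULG$_h$}\label{ULG}
\frac{C^{-1}e^{-d(x,y)^2/(c_1t)}}{\mu_{h^2}(B(x,\st))}\le\frac{T_t(x,y)}{h(x)h(y)}\le\frac{Ce^{-d(x,y)^2/(c_2t)}}{\mu_{h^2}(B(x,\st))}.
\end{equation}
The main theorem of \cite{PS} states that $H^1_L(X)=H^1_{at}(\mu;h;2)$ if, in addition, $h\in RH_\infty(\mu)$, that is, $\norm h_{L^\infty(B)}\le C\mu_h(B)/\mu(B)$ for all balls. A variant treats $h\in RH_q(\mu)$ for large $q$, with $r=2q/(q+1)$. The question of the full range of $r$ is raised in \cite[Section 2]{PS}.

\begin{Sthm}\label{thmB}
Let $L$ and $h$ be as above.
\begin{enumerate}
\item[(i)] If \eqref{ULG} holds, then $H^1_L(X)=H^1_{at}(\mu;h;r)$ for every $r\in(1,\infty]$. Moreover, $h\in RH_\infty(\mu)$ holds automatically.
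\item[(ii)] Suppose that $X$ is geodesic and $h\simeq1$. If $H^1_L(X)=H^1_{at}(\mu;h;r)$ for some $r\in(1,\infty]$, then \eqref{ULG} holds.
\end{enumerate}
\end{Sthm}

Part (ii) is a converse to the theorem of Dziuba\'nski and Preisner \cite{DP}. For general $h$, \eqref{ULG} is strictly stronger than \eqref{DC}, see Section \ref{sec5.1}.

A complete, connected, non-compact weighted manifold is called a \emph{Harnack manifold} if it satisfies the parabolic Harnack inequality. By theorems of Grigor'yan and Saloff-Coste, this is equivalent to two-sided Gaussian bounds, and also to doubling together with the scale-invariant $L^2$ Poincar\'e inequality \cite[Chapter 5]{SC}. Doubling manifolds are stochastically complete, so Theorem \ref{thmB} with $h=1$ gives the following.

\begin{Cor}
On a complete, connected, non-compact manifold with \eqref{doubling} and \eqref{UG}, the Hardy space of the Laplacian equals the Coifman--Weiss space \cite{CW} if and only if the Poincar\'e inequality holds.
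\end{Cor}

\subsection{Several harmonic functions: manifolds with ends}\label{sec1.4}

Let $M=M_1\#\cdots\#M_k$ be a connected sum of Harnack manifolds $(M_i,\mu_i)$, as in \cite{GS}. Thus $(M,\mu)$ is a complete weighted manifold, and it is the disjoint union of a connected compact set $K$ with smooth boundary and open sets $E_1,\dots,E_k$. Each $E_i$ is identified, with its metric, measure and boundary, with the complement of a smooth compact domain $K_i\subset M_i$. Let $L$ be the non-negative Laplacian of $(M,\mu)$, and define $H^1_L(M)$ by the heat maximal function as above.

The measure $\mu$ need not be doubling, so the size of an atom will be measured in each end separately. Fix $o_i\in K_i$ and put $m_i(\rho)=\mu_i(B(o_i,\rho))$ and $|x|=1+d(x,K)$. Let $i(x)=i$ on $E_i$ and $i(x)=1$ on $K$. Set
$$m(x,\rho)=\begin{cases}\mu(B(x,\rho)),&\rho\le|x|/10,\\ m_{i(x)}(\rho),&\rho>|x|/10.\end{cases}$$
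An \emph{adapted $(V;r)$-atom} is a function $a\perp V$ that vanishes outside a ball of radius $\rho$ and satisfies $\norm{m(\cdot,\rho)^{1/r'}a}_r\le1$. These atoms generate a space $H^1_{at}(M;V;r)$. If $\mu$ is doubling, then $m(x,\rho)\simeq\mu(B(x,\rho))$, and this is the space $H^1_{at}(\mu;V;r)$ of Definition \ref{def_atoms}.

\begin{Sthm}\label{thmC}
There is a $k$-dimensional space $V_M$ of harmonic functions on $M$, containing the constants, such that
\begin{equation}\label{eqC}
H^1_L(M)=H^1_{at}(M;V;r),\qquad 1<r\le\infty,
\end{equation}
with equivalent norms, for every finite-dimensional space $V\supseteq V_M$ of harmonic functions.

If all $M_i$ are non-parabolic, then $V_M$ is the space of bounded harmonic functions. In that case a finite-dimensional space $V$ of harmonic functions satisfies \eqref{eqC} only if $V\supseteq V_M$.
\end{Sthm}

In \cite{PS} this was proved for $\RR^n\#\RR^n$, $n\ge3$, $r=2$, under a reflection symmetry, and the non-symmetric case was left for later work. Recently Chen, Li and Yan \cite{CLY} studied a Hardy space on $\RR^m\#(\RR^n\times\mathbb S^{m-n})$, $m>n\ge3$, defined by a Poisson area function. They characterized it by a restricted non-tangential maximal function and by atoms $a=Lb$, and noted that its elements are orthogonal to bounded harmonic functions. Theorem \ref{thmC} concerns the heat maximal function, allows arbitrary Harnack ends, and requires of an atom only $k$ vanishing integrals.

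The proof, in Section \ref{sec4}, does not use the heat kernel estimates of \cite{GS,GIS}, which need further assumptions on the ends. Instead we change the measure so that Theorem \ref{thmA} applies to a non-symmetric semigroup. The adapted size condition cannot be dispensed with in general, see Section \ref{sec5.3}.

\section{Atomic characterizations of $H^1_L(X)$}\label{sec2}

By \eqref{doubling}, the ball in \eqref{UG} may be centred at $y$ instead of $x$. The operators $T_t$ and $T_t^*$ are uniformly bounded on $L^1$ and $L^\infty$. Also $M_Lf\le C\mathcal Mf$, where $\mathcal M$ is the uncentred Hardy--Littlewood operator. Both Hardy spaces are Banach spaces continuously embedded in $L^1$.

\subsection{Auxiliary results}

\begin{Lem}\label{lem_basic}
Let $V$ be a harmonic system.
\begin{enumerate}
\item[(a)] $\norm v_{L^\infty(B)}\le C\mu(B)^{-1}\int_{2B}|v|\,d\mu$ for all $v\in V$ and all balls $B$.
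\item[(b)] Let $w\ge0$ be bounded with bounded support. If a linear functional on $V$ satisfies $|\Lambda v|\le\int|v|w\,d\mu$, then $\Lambda v=\int cv\,d\mu$ for some function $c$ with $|c|\le w$.
\item[(c)] Let $a\in L^1(B(y,R))$, $\norm a_1\le1$, $a\perp V$ and $t>0$. There is $b\perp V$, vanishing outside $B(y,4R)$, such that
$$\norm{T_ta-b}_1\le C\frac{\st}R,\qquad |b|\le|T_ta|+\frac{C\st}{R\,\mu(B(y,R))}.$$
\end{enumerate}
\end{Lem}

\begin{proof}
(a) We use an absorption argument as in \cite{LS}. For a ball $B'$ of radius $s$ and $0<\eta<1$, apply \eqref{H} and \eqref{UG} with $\st=\eta s$ to get
$$\norm v_{L^\infty(B')}\le C\eta\norm v_{L^\infty(2B')}+C_\eta\,\mu(B')^{-1}\int_{2B'}|v|\,d\mu.$$
Let $B$ have radius $\rho$ and put $A_j=\norm v_{L^\infty((2-2^{-j})B)}$. Cover $(2-2^{-j})B$ by balls of radius $2^{-j-2}\rho$ centred in it. For a suitable fixed $\eta$,
$$A_j\le2^{-D-1}A_{j+1}+C2^{jD}\mu(B)^{-1}\int_{2B}|v|\,d\mu.$$
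The sequence $A_j$ is bounded, so iteration gives (a).

(b) This is the Hahn--Banach theorem in $L^1(w\,d\mu)$.

(c) Let $B=B(y,R)$. By $a\perp V$, \eqref{H} and (a),
$$\Big|\int_{2B}vT_ta\,d\mu\Big|=\Big|\int a\,\big(T_t^*(v\one_{2B})-v\big)\,d\mu\Big|\le\frac{C\st}{R\,\mu(B)}\int_{4B}|v|\,d\mu.$$
Represent this functional by a function $c$ as in (b), and put $b=\one_{2B}T_ta-c$. It remains to note that $\norm{T_ta}_{L^1(X\setminus2B)}\le C\st/R$ by \eqref{UG}.
\end{proof}

For the rest of this subsection assume \eqref{DC} with $\delta\le1$, and put $\gamma=\delta/4$. Let $a\in L^1(B(y,s))$, $a\perp V$ and $s\le\st$. Then $|T_ta(x)|\le C\mu(B(x,\st))^{-1}\norm{T_{t/2}a}_1$. Apply \eqref{DC} and take the geometric mean with the bound given by \eqref{UG}. This yields
\begin{equation}\label{pointwise}
|T_ta(x)|\le C\Big(\frac s\st\Big)^{2\gamma}\mu(B(x,\st))^{-1}\exp\Big(-\frac{d(x,y)^2}{Ct}\Big)\norm a_1.
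\end{equation}

Fix a ball $B_0=B(x_0,\rho)$ and put $W(y)=(1+d(y,x_0)/\rho)^{-D-2}$. For $0<\sigma\le\rho$, let $[\vp]_\sigma$ be the least $A$ such that
$$|\vp|\le AW\ \text{ a.e.},\qquad \osc_{B(y,s)}\vp\le A(s/\sigma)^\gamma W(y)\quad(y\in X,\ 0<s\le\sigma).$$
We call $\vp$ a \emph{test function for $B_0$} if $[\vp]_\rho\le1$. Directly from the definition, a test function for $B_0$ is $C\lambda^\gamma$ times a test function for $\lambda B_0$ when $\lambda\ge1$. Since $W(x)\le(1+d(x,y)/\rho)^{D+2}W(y)$, the bounds \eqref{UG} and \eqref{pointwise} give
\begin{equation}\label{smoothing}
|T_t^*\vp|\le CW,\qquad\osc_{B(y,s)}T_t^*\vp\le C(s/\st)^{2\gamma}W(y)
\end{equation}
whenever $|\vp|\le W$ and $s\le\st\le\rho$.

\begin{Lem}\label{lem_iter}
There is $\kappa\in(0,1/4]$, independent of $B_0$, such that
$$[\vp-T_t^*\vp]_{\kappa\sigma}\le\tfrac12[\vp]_\sigma\qquad\text{for }\sigma\le\rho,\ \st=\kappa\sigma.$$
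\end{Lem}

\begin{proof}
Let $[\vp]_\sigma=1$ and $\psi=\vp-T_t^*\vp$. The constants below do not depend on $\kappa$. Given $y$, let $B=B(y,\kappa^{1/2}\sigma)$. Choose $v\in V$ with $|\vp-v|\le C\kappa^{\gamma/2}W(y)$ on $2B$. Then $|v|\le CW(y)$ on $2B$. On $B$ we have
$$\psi=(I-T_t^*)\big((\vp-v)\one_{2B}\big)+\big(v-T_t^*(v\one_{2B})\big)-T_t^*(\vp\one_{X\setminus2B}).$$
The first term is at most $C\kappa^{\gamma/2}W(y)$. The other two are at most $C\kappa^{1/2}W(y)$, by \eqref{H} and \eqref{UG} respectively. Hence $|\psi|\le C\kappa^{\gamma/2}W$.

Now let $s=\theta\kappa\sigma$ with $0<\theta\le1$. The last bound and \eqref{smoothing} give
$$\osc_{B(y,s)}\psi\le C\min\big(\kappa^{\gamma/2},\ \kappa^\gamma\theta^\gamma+\theta^{2\gamma}\big)W(y)\le C\kappa^{\gamma/4}\theta^\gamma W(y).$$
Thus $[\psi]_{\kappa\sigma}\le C\kappa^{\gamma/4}$, and it suffices to take $\kappa$ small.
\end{proof}

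For $f\in L^1$ define the grand maximal function
$$f^*(x)=\sup\Big\{\mu(B)^{-1}\Big|\int f\vp\,d\mu\Big|:\ B\ni x,\ \vp\text{ a test function for }B\Big\}.$$
It is lower semicontinuous, and $f^*\le C\mathcal Mf<\infty$ a.e. The next proof adapts ideas of Uchiyama \cite{U} and Fefferman and Stein \cite{FS}.

\begin{Prop}\label{prop_grand}
We have $|f|\le Cf^*$ a.e.\ and $\norm{f^*}_1\le C\norm{M_Lf}_1$.
\end{Prop}

\begin{proof}
Let $B=B(y_0,\st)$ and $b\in L^1(B)$ with $\norm b_1\le1$. By \eqref{UG} and \eqref{smoothing}, $\mu(B)T_{t/2}^*T_{t/2}^*b$ is a bounded multiple of a test function for $B$. Any $x\in X$ lies in $\lambda B$ with $\lambda=1+d(x,y_0)/\st$. Therefore $|\int b\,T_tf\,d\mu|\le C\lambda^{D+1}f^*(x)$. Take the supremum over $b$ and cover $X$ by countably many such balls. For each $t$, almost every $y$ and all $x$, we obtain
\begin{equation}\label{tangential}
|T_tf(y)|\le C\big(1+d(x,y)/\st\big)^{D+1}f^*(x).
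\end{equation}
Taking $x=y$ and $t\to0$ proves the first claim.

Let $\vp_0$ be a test function for $B_0=B(x_0,\rho)$, and let $x\in B_0$. Put $\sqrt{t_j}=\kappa^{j+1}\rho$ and $\vp_{j+1}=\vp_j-T_{t_j}^*\vp_j$. Lemma \ref{lem_iter} gives $|\vp_j|\le2^{-j}W$. Hence $\vp_0=\sum_{j\ge0}T_{t_j}^*\vp_j$ in $L^\infty$, and
$$\Big|\int f\vp_0\,d\mu\Big|\le\sum_{j\ge0}2^{-j}\int|T_{t_j}f|\,W\,d\mu.$$
Choose $q\in(0,1)$ so that $\theta=(D+1)(1-q)$ satisfies $\theta\le1$ and $\kappa^{-\theta}\le3/2$. By \eqref{tangential},
$$|T_{t_j}f(y)|\le C(3/2)^j\big(1+d(y,x_0)/\rho\big)f^*(x)^{1-q}M_Lf(y)^q.$$
It follows that $f^*(x)\le Cf^*(x)^{1-q}\mathcal M((M_Lf)^q)(x)$. Since $f^*$ is finite a.e., $f^*\le C\mathcal M((M_Lf)^q)^{1/q}$ a.e. Finally, $\mathcal M$ is bounded on $L^{1/q}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

An $\infty$-atom is an $r$-atom for every $r$. So Steps 1 and 2 below prove (a)$\Rightarrow$(b). Steps 3 and 4 prove (c)$\Rightarrow$(a) for connected $X$.

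\medskip\noindent{\bf Step 1: atoms lie in $H^1_L$.}
Let $a$ be an $r$-atom on $B=B(y,\rho)$. The boundedness of $\mathcal M$ on $L^r$ gives $\norm{M_La}_{L^1(2B)}\le C$. For $x\notin2B$, use \eqref{pointwise} if $\st\ge\rho$ and \eqref{UG} if $\st<\rho$. This gives
$$M_La(x)\le C\big(\rho/d(x,y)\big)^{2\gamma}\mu(B(x,d(x,y)))^{-1}.$$
Summing over dyadic annuli, $\norm{M_La}_1\le C$. Since $M_L(\sum\lambda_ja_j)\le\sum|\lambda_j|M_La_j$, the space $H^1_{at}(\mu;V;r)$ embeds continuously in $H^1_L$.

\medskip\noindent{\bf Step 2: decomposition into $\infty$-atoms.}
We follow the scheme of \cite{La,MS}, with Lemma \ref{lem_basic}(b) in place of projections onto polynomials. Let $f\in H^1_L$ and $O_n=\{f^*>2^n\}$ for $n\in\mathbb Z$. These sets are open and have finite measure, so $O_n\neq X$.

Take Whitney balls $B_{n,i}=B(x_{n,i},\rho_{n,i})$, with $\rho_{n,i}=d(x_{n,i},X\setminus O_n)/20$, such that for each $n$ the balls $4B_{n,i}$ have bounded overlap. Take a partition of unity $\sum_i\chi_{n,i}=\one_{O_n}$, where $0\le\chi_{n,i}\le\one_{B_{n,i}}$ and $\chi_{n,i}$ is $C/\rho_{n,i}$-Lipschitz.

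Suppose that $B=B_{n,i}$, $|\chi|\le\one_B$, and $\chi$ is $C/\rho_{n,i}$-Lipschitz. For $v\in V$, the function $\chi v$ is $C\norm v_{L^\infty(2B)}$ times a test function for $B$. To see this, approximate it on a small ball $B(y,s)$ by $\chi(y)v\in V$. As $21B$ meets $X\setminus O_n$, Lemma \ref{lem_basic}(a) gives
\begin{equation}\label{moments}
\Big|\int f\chi v\,d\mu\Big|\le C2^n\int_{4B}|v|\,d\mu,\qquad v\in V.
\end{equation}
So there are functions $c_{n,i}$ with $|c_{n,i}|\le C2^n\one_{4B_{n,i}}$ such that $b_{n,i}=f\chi_{n,i}-c_{n,i}\perp V$. Put
$$g_n=f-\sum_ib_{n,i}=f\one_{X\setminus O_n}+\sum_ic_{n,i}.$$
Then $|g_n|\le C2^n$. Since $f^*\in L^1$, we have $2^n\mu(O_n)\to0$ as $n\to\pm\infty$. Hence, in $L^1$, $g_n\to f$ as $n\to\infty$ and $g_n\to0$ as $n\to-\infty$.

Fix $n$, and let $I_l$ be the set of $i$ such that $B_{n,i}$ meets $4B_{n+1,l}$. For $i\in I_l$,
$$\rho_{n,i}\simeq d(x_{n+1,l},X\setminus O_n)\ge20\rho_{n+1,l}.$$
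Thus $\#I_l\le C$, and \eqref{moments} applies at level $n+1$ to $\chi=\chi_{n,i}\chi_{n+1,l}$. Together with the bound on $c_{n+1,l}$, it provides functions $c_{n,i,l}$, $i\in I_l$, with
$$|c_{n,i,l}|\le C2^n\one_{4B_{n+1,l}},\qquad\chi_{n,i}b_{n+1,l}-c_{n,i,l}\perp V.$$
We have $\sum_{i\in I_l}\chi_{n,i}b_{n+1,l}=b_{n+1,l}\perp V$. We may therefore replace one of the $c_{n,i,l}$ by minus the sum of the others, so that $\sum_{i\in I_l}c_{n,i,l}=0$. Set
$$a_{n,i}=b_{n,i}-\sum_{l:\,i\in I_l}(\chi_{n,i}b_{n+1,l}-c_{n,i,l})=\chi_{n,i}g_{n+1}-c_{n,i}+\sum_{l:\,i\in I_l}c_{n,i,l}.$$
The series converge absolutely in $L^1$, and their terms vanish outside a fixed dilate $CB_{n,i}$. The first expression shows that $a_{n,i}\perp V$ and $\sum_ia_{n,i}=g_{n+1}-g_n$. The second shows that $|a_{n,i}|\le C2^n$. Hence $f=\sum_{n,i}a_{n,i}$, and by Proposition \ref{prop_grand},
$$\norm f_{H^1_{at}(\mu;V;\infty)}\le C\sum_n2^n\mu(O_n)\le C\norm{f^*}_1\le C\norm{M_Lf}_1.$$

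\medskip\noindent{\bf Step 3: (c) implies decay.}
Assume (c), and let $X$ be connected. By the closed graph theorem, $\norm{M_Lb}_1\le C$ for all $\infty$-atoms $b$. A connected unbounded doubling space is reverse doubling: for some $\alpha\in(0,1]$,
\begin{equation}\label{RD}
\mu(B(y,\rho))\le C(\rho/R)^\alpha\mu(B(y,R)),\qquad\rho\le R.
\end{equation}
For $\lambda>0$, let $\Psi(\lambda)$ be the supremum of $\norm{T_ta}_1$ over all balls $B(y,\rho)$, all $a\in L^1(B(y,\rho))$ with $\norm a_1\le1$ and $a\perp V$, and all $\st\ge\lambda\rho$. The function $\Psi$ is bounded. We claim that $\Psi(\lambda)\to0$ as $\lambda\to\infty$.

Let $0<\eta<1$ and take such an $a$. Lemma \ref{lem_basic}(c) with $t=\rho^2$ and $R=\rho/\eta$ gives $b$ with $\norm{T_{\rho^2}a-b}_1\le C\eta$ and $\norm b_1\le C$. Moreover $b$ is $C\eta^{-D}$ times an $\infty$-atom, so $\norm{M_Lb}_1\le C\eta^{-D}$.

Suppose that $\norm{T_\tau b}_1>\eta$ for some $\tau$. Then $\norm{T_sb}_1\ge c\eta$ for all $s\le\tau$. If $\sqrt s\ge4R$ and $\Gamma\geq2$, then \eqref{UG} and \eqref{RD} show that the integral of $|T_sb|$ outside the annulus
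$$\{x:\ \sqrt s/\Gamma\le d(x,y)<\Gamma\sqrt s\}$$
is at most $C\Gamma^{-\alpha}$. Fix $\Gamma=\Gamma(\eta)$ so that this is less than $c\eta/2$. The annuli for $\sqrt s=4R\Gamma^{2j}\le\sqrt\tau$, $j\ge0$, are disjoint, and each contributes at least $c\eta/2$ to $\norm{M_Lb}_1$. So there are at most $C\eta^{-D-1}$ of them, and $\sqrt\tau\le C(\eta)\rho$.

Consequently $\limsup_{\lambda\to\infty}\Psi(\lambda)\le C\eta$, which proves the claim.

\medskip\noindent{\bf Step 4: the decay has a power rate.}
Let $\lambda\ge2$, $\Lambda\ge2\lambda$ and $\sqrt\tau\ge\Lambda\rho$, and let $a$ be as in Step 3. Apply Lemma \ref{lem_basic}(c) with $\st=\lambda\rho$ and $R=2^l\lambda^2\rho$, $l\ge0$, to get functions $b_l$. Then
$$T_ta=b_0+\sum_{l\ge1}(b_l-b_{l-1}),\qquad\norm{b_0}_1\le\Psi(\lambda)+\frac C\lambda,\qquad\norm{b_l-b_{l-1}}_1\le\frac{C2^{-l}}\lambda.$$
The $l$-th term is orthogonal to $V$ and vanishes outside $B(y,2^{l+2}\lambda^2\rho)$. Apply $T_{\tau-t}$ and note that $\sqrt{\tau-t}\ge\Lambda\rho/2$. We get
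$$\Psi(\Lambda)\le\Big(\Psi(\lambda)+\frac C\lambda\Big)\Psi\Big(\frac\Lambda{8\lambda^2}\Big)+\frac C\lambda\sum_{l\ge1}2^{-l}\Psi\Big(\frac{2^{-l}\Lambda}{8\lambda^2}\Big).$$
For $0<\delta\le1/2$, the finite numbers $S_N=\sup_{0<\Lambda\le N}\Lambda^\delta\Psi(\Lambda)$ therefore satisfy
$$S_N\le C(2\lambda)^\delta+(8\lambda^2)^\delta\big(\Psi(\lambda)+C/\lambda\big)S_N.$$
By Step 3 we can fix $\lambda$ with $\Psi(\lambda)+C/\lambda\le1/4$. Then fix $\delta$ with $(8\lambda^2)^\delta\le2$. The numbers $S_N$ are now bounded independently of $N$, which is \eqref{DC}.\qed

\section{Self-adjoint operators and harmonic functions}

In this section $L$ is non-negative and self-adjoint on $L^2(\mu)$, and its heat kernel is non-negative and satisfies \eqref{UG}. Thus $T_t^*=T_t$. Strong continuity on $L^1$ follows from that on $L^2$ and from \eqref{UG}.

We use the following consequence of finite propagation speed, see \cite[Section 3]{HLMMY} and \cite[Section 2]{SY}. There is an even real Schwartz function $\Phi$, with $\Phi(0)=1$ and compactly supported Fourier transform, such that the kernels of $(s^2L)^j\Phi(s\sqrt L)$, $j=0,1$, vanish for $d(x,y)>s$ and are bounded by $C/\mu(B(x,s))$.

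\begin{Lem}\label{lem_sa}
Let $h_1,\dots,h_m$ be bounded on balls, with $T_th_j=h_j$ for all $t>0$. If each $h_j$ is non-negative or has polynomial growth, then their span $V$ is a harmonic system.
\end{Lem}

\begin{proof}
Let $v\in V$. Suppose that $b\in\operatorname{Dom}L$ and that $b$ and $Lb$ have bounded support. Then
\begin{equation}\label{weak}
0=\int v\,(b-T_1b)\,d\mu=\int_0^1\!\!\int v\,T_sLb\,d\mu\,ds=\int v\,Lb\,d\mu.
\end{equation}
Fubini's theorem applies because $T_s|v|$ is bounded on each ball, uniformly in $s\le1$.

Let $B$ have radius $\rho$. Put $s=\rho/4$, $A=\norm v_{L^\infty(2B)}$ and $w=\Phi(s\sqrt L)(v\one_{2B})$. Then $\norm w_\infty+\rho^2\norm{Lw}_\infty\le CA$.

If $\psi\in L^2(\frac32B)$, then $\psi-\Phi(s\sqrt L)\psi$ vanishes outside $2B$. It equals $Lb$ with $b=s^2\Phi_1(s\sqrt L)\psi$, where $\Phi_1(\xi)=(1-\Phi(\xi))/\xi^2$. The Fourier transform of $\Phi_1$ is integrable and compactly supported, so $b$ has bounded support. By \eqref{weak}, $\int(v-w)\psi\,d\mu=0$. Thus $w=v$ on $\frac32B$.

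On $B$ we therefore have
$$|v-T_t(v\one_{2B})|\le|w-T_tw|+|T_t(w-v\one_{2B})|\le C\big(t/\rho^2+e^{-\rho^2/(Ct)}\big)A.$$
This proves \eqref{H} for $\st\le\rho$. For $\st>\rho$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lem_sa}, $V=\mathbb Ch$ is a harmonic system.

(i) Two consequences of \eqref{ULG} alone are recorded in \cite[Section 2.1]{PS}; see also \cite[Theorem 5]{DP}. The measure $\mu_{h^2}$ is doubling, and for $d(y,y_0)\le\st$,
$$\Big|\frac{T_t(x,y)}{h(x)h(y)}-\frac{T_t(x,y_0)}{h(x)h(y_0)}\Big|\le C\Big(\frac{d(y,y_0)}\st\Big)^\delta\frac{e^{-d(x,y)^2/(c_3t)}}{\mu_{h^2}(B(x,\st))}.$$
Let $a\in L^1(B(y_0,\rho))$ with $\int ah\,d\mu=0$, and let $\rho\le\st$. This estimate and the lower bound in \eqref{ULG} give
$$|T_ta|\le C(\rho/\st)^\delta\,T_{c_3t/c_1}|a|.$$
The semigroup is uniformly bounded on $L^1$, so \eqref{DC} holds and Theorem \ref{thmA} applies.

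Next, let $B$ have radius $\rho$, and compare \eqref{UG} with the lower bound in \eqref{ULG} at $t=\rho^2$. For a.e.\ $x,y\in B$ we get $h(x)h(y)\le C\mu_{h^2}(B)/\mu(B)$. Multiply by $h(y)$ and integrate over $y\in B$. The result is $h(x)\le C\mu_h(B)/\mu(B)$, so $h\in RH_\infty(\mu)$.

(ii) Theorem \ref{thmA} gives \eqref{DC}. Let $0<\eta<1$, and let $A_1,A_2\subseteq B(y_0,\eta\st)$ have positive measure. Put $u_j=T_t\one_{A_j}/\mu_h(A_j)$. Then $u_j\ge0$ and $\int u_jh\,d\mu=1$. By \eqref{DC}, $\norm{u_1-u_2}_1\le C\eta^\delta$. By \eqref{UG}, the integral of $u_1$ outside $B(y_0,\Gamma\st)$ is at most $C/\Gamma$.

Fix $\eta$ small and $\Gamma$ large. The integral of $\min(u_1,u_2)$ over $B(y_0,\Gamma\st)$ is then bounded below. By the Cauchy--Schwarz inequality,
$$\frac1{\mu_h(A_1)\mu_h(A_2)}\int_{A_1}\int_{A_2}T_{2t}(x,y)\,d\mu(y)\,d\mu(x)=\int u_1u_2\,d\mu\ge\frac c{\mu(B(y_0,\st))}.$$
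As $A_1$ and $A_2$ are arbitrary, $T_{2t}(x,y)\ge c/\mu(B(y_0,\st))$ for a.e.\ $x,y\in B(y_0,\eta\st)$. The usual chaining along geodesics turns this into the Gaussian lower bound. Since $h\simeq1$, this bound and \eqref{UG} give \eqref{ULG}.
\end{proof}

\section{Manifolds with ends}\label{sec4}

\subsection{Background and assumptions}

We keep the notation of Section \ref{sec1.4}. All functions in Sections 4.1--4.3 are real. On $M_i$ put $|x|=1+d(x,K_i)$; this agrees with the earlier definition on $E_i$. Let
$$U_R=\{x\in M:|x|<R\},\qquad Q=\{x\in M:|x|\le3\},$$
and define $U_R^i,Q_i\subset M_i$ in the same way. The Laplacian and the heat semigroup of $M_i$ are $L_i$ and $T_t^i$. Fix $\alpha\in(0,1]$ such that \eqref{RD} holds on every $M_i$.

For $R\ge8$ choose smooth open sets $U_R^i\subseteq\Omega_R^i\subseteq U_{R+1}^i$, all of whose components meet $K_i$. Put $\Omega_R=K\cup\bigcup_i(\Omega_R^i\cap E_i)$. Let $Y_t$ be the diffusion on $M$ generated by $-L$, and let $\tau_U$ be its exit time from $U$.

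Call $B=B(x,\rho)$ \emph{remote} if $\rho\le|x|/10$. Such a ball either lies well inside one end, or is a small ball in a fixed compact set. The standard consequences of the Harnack inequality \cite[Chapter 5]{SC} therefore hold uniformly on remote balls. Namely, there is $\beta\in(0,1]$ such that every solution $u$ of the heat equation on $Z=B\times(t-\rho^2,t]$ satisfies
\begin{gather}
|u(x,t)|\le C\sup_{t-\rho^2<s\le t}\mu(B)^{-1}\int_B|u(\cdot,s)|\,d\mu,\label{R1}\\
|u(x,t)-u(x',t')|\le C\Big(\frac{d(x,x')+\sqrt{t-t'}}\rho\Big)^\beta\sup_Z|u|,\qquad(x',t')\in Z.\label{R2}
\end{gather}
These estimates also hold on all balls of each $M_i$. Moreover, for remote balls and all $t>0$,
\begin{equation}\label{exit}
\PP_x(\tau_{B(x,\rho)}\le t)\le Ce^{-\rho^2/(Ct)}.
\end{equation}

In fact \eqref{exit} holds for every ball of $M$. Since $d(x,z)\le C(|x|+|z|)$, a path from $x$ that leaves $B(x,\rho)$ first passes through a point $z$ with
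\begin{equation}\label{far}
d(x,z)\le\rho/2,\qquad|z|\ge c_0\rho,
\end{equation}
where $c_0\in(0,1)$ is fixed. It must then leave the remote ball $B(z,c_0\rho/10)$, and the strong Markov property applies. In particular, $M$ is stochastically complete.

Fix smooth functions $0\le\chi_i\le1$ with support contained in $E_i$ and $\chi_i=1$ on $E_i\setminus U_2$. Given functions $\phi_i$ on $M_i$, the glued function $\phi=\sum\chi_i\phi_i$ on $M$ satisfies $L\phi=L_i\phi_i$ on $E_i\setminus Q$, and
\begin{equation}\label{glue}
\begin{gathered}
\int_QL\phi\,d\mu=\sum_i\int_{Q_i}L_i\phi_i\,d\mu_i,\\
\norm{L\phi}_{L^\infty(Q)}\le C\max_i\big(\norm{\phi_i}_{L^\infty(U_4^i)}+\norm{L_i\phi_i}_{L^\infty(U_4^i)}\big).
\end{gathered}
\end{equation}
The identity holds because $(1-\chi_i)\phi_i$ has compact support in the interior of $Q_i$. The inequality follows from interior gradient estimates.

\begin{Lem}\label{lem_zero}
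Let $g$ be bounded, with $g=0$ outside $Q$ and $\int g\,d\mu=0$. The solution $z\in W^{1,2}_0(\Omega_R)$ of $Lz=g$ satisfies $\norm z_\infty\le C\norm g_\infty$, with $C$ independent of $R$. The equation also has a solution on all of $M$ with the same bound.
\end{Lem}

\begin{proof}
Let $U$ be a fixed smooth connected domain with $U_4\subseteq U\subseteq U_5$, and let $z_U$ be the mean of $z$ on $U$. By the Poincar\'e inequality on $U$,
$$\norm{\nabla z}_2^2=\int g\,(z-z_U)\,d\mu\le C\norm g_\infty\norm{\nabla z}_2.$$
Interior estimates then give $\max_Qz-\min_Qz\le C\norm g_\infty$.

Suppose that $z_0=\min_Qz>0$. Testing the equation with $\min(z,z_0)$ gives $\norm{\nabla\min(z,z_0)}_2^2=z_0\int g\,d\mu=0$. This is impossible for a non-zero element of $W^{1,2}_0(\Omega_R)$. Likewise $\max_Qz\ge0$. Thus $|z|\le C\norm g_\infty$ on $Q$, and everywhere by the maximum principle. For the last claim, let $R\to\infty$ along a subsequence.
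\end{proof}

\subsection{The harmonic functions}

The construction of $V_M$ follows the method of Li and Tam \cite{LT}. Let $V_R$ be the $k$-dimensional space of harmonic functions on $\Omega_R$ whose boundary values are constant on each set $\partial\Omega_R\cap E_i$. By the maximum principle, for each $v\in V_R$ and each $i$,
\begin{equation}\label{onesided}
\text{either }v\ge-\norm v_{L^\infty(K)}\text{ or }v\le\norm v_{L^\infty(K)}\text{ throughout }\Omega_R\cap E_i.
\end{equation}
By \eqref{onesided} and the strong maximum principle, the $L^2(U_4)$ norm is a norm on $V_R$. Choose orthonormal bases for it. They are uniformly bounded on $Q$. By \eqref{onesided} and Harnack chains along geodesics to $K$, they are uniformly bounded on each compact set for large $R$.

Along a sequence $R\to\infty$ the bases therefore converge locally uniformly to $k$ harmonic functions on $M$, orthonormal in $L^2(U_4)$. Let $V_M$ be their span. It contains the constants, and its elements satisfy \eqref{onesided} on all of $E_i$.

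\begin{Prop}\label{prop_ell}
There is $R_0\ge8$ with the following property. If $R\ge R_0$ and $u\in C(\overline{\Omega_R})$ is harmonic in $\Omega_R$, then some $v\in V_M$ satisfies
$$|u(x)-v(x)|\le C(|x|/R)^\beta\norm u_{L^\infty(\Omega_R)},\qquad x\in U_{R/2}.$$
\end{Prop}

\begin{proof}
Let $H_i$ be the harmonic function on $\Omega_R^i\subset M_i$ that equals $u$ on $\partial\Omega_R^i$. Put
$$\ell(u)=(H_i(o_i))_{i=1}^k,\qquad|\ell(u)|=\max_i|H_i(o_i)|,\qquad A(u)=\max_i\norm{H_i}_{L^\infty(U_{R/2}^i)}.$$
The H\"older estimate on $M_i$ gives $|H_i-H_i(o_i)|\le C(|x|/R)^\beta A(u)$ on $U_{R/2}^i$.

Let $\phi=\sum\chi_i(H_i-H_i(o_i))$. By \eqref{glue}, $L\phi$ vanishes outside $Q$, has integral zero, and is bounded by $CR^{-\beta}A(u)$. Let $z$ solve $Lz=L\phi$ in $\Omega_R$ as in Lemma \ref{lem_zero}. Then $u-\phi+z$ is harmonic, with boundary values $H_i(o_i)$. Hence
\begin{equation}\label{key}
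|u(x)|\le|\ell(u)|+C(|x|/R)^\beta A(u),\qquad x\in U_{R/2}.
\end{equation}

Now let $v\in V_M$, and form the functions $H_i$ from $v$. By \eqref{onesided}, one of the two functions $\norm v_{L^\infty(K)}\pm H_i$ is non-negative on $\Omega_R^i$. The Harnack inequality on $M_i$ and \eqref{key} give, for large $R$,
$$A(v)\le C\big(|\ell(v)|+\norm v_{L^\infty(K)}\big)\le C|\ell(v)|+CR^{-\beta}A(v).$$
So $A(v)\le C|\ell(v)|$ for $R\ge R_0$. By \eqref{key}, $\ell(v)=0$ forces $v=0$ on $U_4$, and so $v=0$. Thus $\ell:V_M\to\RR^k$ is bijective.

Given $u$, choose $v\in V_M$ with $\ell(v)=\ell(u)$. Then $A(u-v)\le C\norm u_{L^\infty(\Omega_R)}$. Apply \eqref{key} to $u-v$.
\end{proof}

\subsection{Estimates for the heat semigroup}

\begin{Lem}\label{lem_heat}
Let $\ve=\min(\alpha/4,\beta/8)$. For $R\ge4$, $y\in M$ and $g\in L^\infty$:
\begin{enumerate}
\item[(a)] $\EE_y\tau_{U_R}\le CR^2$;
\item[(b)] $\norm{T_{t+s}g-T_tg}_\infty\le C(s/t)^{\beta/4}\norm g_\infty$ for $0<s\le t$;
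\item[(c)] $\PP_y(Y_t\in U_R)\le C(R/\st)^{2\ve}$ for $t>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first show that
\begin{equation}\label{occupation}
\frac1s\int_0^sT_\sigma\one_{U_R}\,d\sigma\le C\eta,\qquad\text{where }s\ge R^2,\ \eta=(R/\sqrt s)^\alpha.
\end{equation}
On $M_i$, the Gaussian bound and \eqref{RD} give $T_\sigma^i\one_{U_R^i}\le C(R/\sqrt\sigma)^\alpha$. Hence $\phi_i=\int_0^\infty e^{-\sigma/s}T_\sigma^i\one_{U_R^i}\,d\sigma$ satisfies
$$0\le\phi_i\le Cs\eta,\qquad L_i\phi_i=\one_{U_R^i}-\phi_i/s.$$
Let $\phi=\sum\chi_i\phi_i$. Let $F$ equal $L\phi$ outside $Q$, and let it equal the mean of $L\phi$ over $Q$ on $Q$. By \eqref{glue} and $s\eta\ge1$, the function $F$ is bounded and
$$F\ge c\one_{U_R}-C\eta,\qquad|L\phi-F|\le Cs\eta.$$
Lemma \ref{lem_zero} gives $z$ on $M$ with $Lz=L\phi-F$ and $|z|\le Cs\eta$. Then $w=\phi-z$ satisfies $Lw=F$ and $|w|\le Cs\eta$. Dynkin's formula gives $\int_0^sT_\sigma F\,d\sigma=w-T_sw\le Cs\eta$, and \eqref{occupation} follows.

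(a) The left side of \eqref{occupation} at $y$ is at least $\PP_y(\tau_{U_R}>s)$. This probability is therefore at most $1/2$, for all $y$, when $s$ is a large fixed multiple of $R^2$. Now iterate, using the Markov property.

(b) Let $\norm g_\infty\le1$, $R=(st)^{1/4}$ and $w(\cdot,\sigma)=T_{\sigma+s}g-T_\sigma g$. If $|y|\ge R/4$ and $\sigma\ge t/2$, then \eqref{R2} on $B(y,R/40)$ gives
$$|w(y,\sigma)|\le C(\sqrt s/R)^\beta=C(s/t)^{\beta/4}.$$
(The bound is trivial if $\sqrt s\ge R/40$.) This covers all $y$ if $R\le4$. If $R>4$ and $y\in U_R$, put $\tau=\min(\tau_{U_R},t/2)$. Then $w(y,t)=\EE_yw(Y_\tau,t-\tau)$, so by (a)
$$|w(y,t)|\le C(s/t)^{\beta/4}+2\PP_y(\tau_{U_R}>t/2)\le C(s/t)^{\beta/4}+C(s/t)^{1/2}.$$

(c) We may assume that $t\ge R^2$. Take $s=R\st$. By (b) and \eqref{occupation},
$$T_t\one_{U_R}\le\frac1s\int_0^sT_{t+\sigma}\one_{U_R}\,d\sigma+C(s/t)^{\beta/4}\le C(R/\st)^{\alpha/2}+C(R/\st)^{\beta/4}.\qedhere$$
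\end{proof}

\begin{Prop}\label{prop_osc}
For $g\in L^\infty$, $t>0$ and every ball $B=B(x,\rho)$,
$$\inf_{v\in V_M}\norm{T_tg-v}_{L^\infty(B)}\le C(\rho/\st)^{\beta/8}\norm g_\infty.$$
\end{Prop}

\begin{proof}
We may assume that $\norm g_\infty\le1$ and that $\lambda=\rho/\st$ is small. Put $R=\lambda^{1/2}\st$ and $S=\lambda^{1/4}\st$. If $|x|\ge R/R_0$, apply \eqref{R2} on $B(x,R/(10R_0))$. It shows that $T_tg$ is within $C\lambda^{\beta/2}$ of a constant on $B$.

Otherwise $S\ge R\ge R_0$ and $B\subseteq U_{2R}\subseteq U_{S/2}$. Let $s=S^2$ and $\bar u=s^{-1}\int_0^sT_{t+\sigma}g\,d\sigma$. Then $sL\bar u=T_tg-T_{t+s}g$, and Lemma \ref{lem_heat}(b) gives
$$\norm{\bar u-T_tg}_\infty+s\norm{L\bar u}_\infty\le C\lambda^{\beta/8}.$$
Let $u$ be harmonic in $\Omega_S$ and equal to $\bar u$ on the boundary. Then $|u|\le1$. By Lemma \ref{lem_heat}(a), $|u-\bar u|\le CS^2\norm{L\bar u}_\infty\le C\lambda^{\beta/8}$. Finally, Proposition \ref{prop_ell} gives $v\in V_M$ with $|u-v|\le C\lambda^{\beta/4}$ on $U_{2R}$.
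\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Let $V$ be any finite-dimensional space of harmonic functions on $M$. Real spaces are complexified.

\medskip\noindent{\bf Step 1: a doubling measure.}
With $\ve$ from Lemma \ref{lem_heat}, put
$$\omega(x)=\frac{|x|^\ve}{m_{i(x)}(|x|)},\qquad d\nu=\omega\,d\mu.$$
The weight $\omega$ is comparable to a constant on each remote ball, and $\mu(B(x,|x|/10))\simeq m_{i(x)}(|x|)$. Summing over dyadic annuli gives $\nu(U_R)\le CR^\ve$. If $\rho>|x|/10$, then $B(x,\rho)\subseteq U_{11\rho}$, and by \eqref{far} this ball contains a remote ball of radius comparable to $\rho$. Therefore
\begin{equation}\label{nu}
\nu(B(x,\rho))\simeq\begin{cases}\omega(x)\mu(B(x,\rho)),&\rho\le|x|/10,\\ \rho^\ve,&\rho\ge|x|/10.\end{cases}
\end{equation}
In particular, $\nu$ is doubling and $\nu(M)=\infty$.

The map $f\mapsto f/\omega$ is an isometry of $L^1(\mu)$ onto $L^1(\nu)$, and it preserves orthogonality to $V$. It carries $T_t$ to a semigroup $\widetilde T_t=e^{-t\widetilde L}$ whose kernel with respect to $\nu$ is $T_t(x,y)/\omega(x)$. It maps $H^1_L(M)$ isometrically onto $H^1_{\widetilde L}(M)$. The transpose of $\widetilde T_t$ with respect to $\nu$ is the original heat semigroup: $\widetilde T_t^*=T_t$.

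\medskip\noindent{\bf Step 2: the hypotheses of Theorem \ref{thmA}.}
Let $\rho=\min(\sqrt{t/2},|x|/10)$. By \eqref{R1} and the symmetry of the heat kernel,
$$T_t(x,y)\le\frac C{\mu(B(x,\rho))}\sup_{t/2\le s\le t}\PP_y(Y_s\in B(x,\rho)).$$
By \eqref{exit}, the supremum is at most $Ce^{-d(x,y)^2/(Ct)}$. If $\rho=\sqrt{t/2}$, then \eqref{nu} gives
\begin{equation}\label{UGnu}
\frac{T_t(x,y)}{\omega(x)}\le\frac C{\nu(B(x,\st))}e^{-d(x,y)^2/(Ct)}.
\end{equation}
If $\rho=|x|/10$, then $B(x,\rho)\subseteq U_{4|x|}$. By Lemma \ref{lem_heat}(c), the supremum is then also at most $C(|x|/\st)^{2\ve}$. The geometric mean of the two bounds gives $T_t(x,y)\le C\omega(x)t^{-\ve/2}e^{-d(x,y)^2/(Ct)}$, which is \eqref{UGnu} again. Thus $\widetilde T_t$ satisfies \eqref{UG} on $(M,d,\nu)$.

For harmonic $v$ and $x\in B$, optional stopping gives
$$|v(x)-T_t(v\one_{2B})(x)|\le2\norm v_{L^\infty(2B)}\PP_x(\tau_{2B}\le t).$$
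By \eqref{exit}, $V$ is a harmonic system for $\widetilde T_t$. If $V\supseteq V_M$, Proposition \ref{prop_osc} gives \eqref{DC'}. In that case Theorem \ref{thmA} shows that
\begin{equation}\label{tilde}
H^1_{\widetilde L}(M)=H^1_{at}(\nu;V;r),\qquad1<r\le\infty.
\end{equation}

\medskip\noindent{\bf Step 3: comparison of the atoms.}
Let $B=B(x_0,\rho)$. By \eqref{nu}, \eqref{RD} and $\ve\le\alpha$, we have $\nu(B)\le C\omega(x)m(x,\rho)$ for $x\in B$. So an adapted $(V;r)$-atom $a$ on $B$ satisfies
$$\norm{a/\omega}_{L^r(\nu)}=\norm{\omega^{-1/r'}a}_{L^r(\mu)}\le C\nu(B)^{-1/r'}.$$
That is, $a/\omega$ is a bounded multiple of a $(\nu;V;r)$-atom. Also $\int_Bm(x,\rho)^{-1}d\mu(x)\le C$, so adapted $\infty$-atoms are bounded multiples of adapted $r$-atoms.

Conversely, let $a/\omega$ be a $(\nu;V;\infty)$-atom on $B$. If $\rho\le|x_0|/20$, then $|a(x)|\le C/m(x,\rho)$ by \eqref{nu}, and $a$ is a bounded multiple of an adapted $\infty$-atom. Otherwise $B\subseteq U_{2^J}$ for some $J\ge1$ with $2^J\simeq\rho$, and
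$$|a(x)|\le C(2^{-J}|x|)^\ve\,m_{i(x)}(|x|)^{-1}.$$
Put $a_j=a\one_{U_{2^j}}$. Then $a_0=0$, $a_J=a$ and $\norm{a_j}_1\le C2^{(j-J)\ve}$. For $j\ge1$ and $v\in V$, the maximum principle and \eqref{R1} give
$$\norm v_{L^\infty(U_{2^j})}\le C\int_{U_{2^{j+1}}}\frac{|v(x)|}{m_{i(x)}(2^j)}\,d\mu(x).$$
By the Hahn--Banach theorem, as in Lemma \ref{lem_basic}(b), there are functions $c_j$ vanishing outside $U_{2^{j+1}}$ with
$$a_j-c_j\perp V,\qquad|c_j(x)|\le C2^{(j-J)\ve}m_{i(x)}(2^j)^{-1}.$$
We may take $c_0=c_J=0$. In the sum
$$a=\sum_{j=1}^J\big((a_j-a_{j-1})-c_j+c_{j-1}\big),$$
the $j$-th term is $C2^{(j-J)\ve}$ times an adapted $\infty$-atom on a ball of radius comparable to $2^j$. Hence $\norm a_{H^1_{at}(M;V;\infty)}\le C$.

We have obtained continuous inclusions
$$\omega H^1_{at}(\nu;V;\infty)\subseteq H^1_{at}(M;V;\infty)\subseteq H^1_{at}(M;V;r)\subseteq\omega H^1_{at}(\nu;V;r).$$
Together with \eqref{tilde}, they prove \eqref{eqC} for $V\supseteq V_M$.

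\medskip\noindent{\bf Step 4: minimality.}
Suppose that $V$ satisfies \eqref{eqC}. By Step 3, $H^1_{at}(\nu;V;\infty)\subseteq H^1_{\widetilde L}(M)$. Theorem \ref{thmA} then gives \eqref{DC'}. A bounded harmonic function $g$ satisfies $T_tg=g$. Letting $t\to\infty$ shows that $\osc_Bg=0$ for every ball $B$, and so $g\in V$.

In particular, $V_M$ contains all bounded harmonic functions. If all $M_i$ are non-parabolic, then $M$ has at least $k$ non-parabolic ends. The bounded harmonic functions then form a space of dimension at least $k$, see \cite{LT}. This space must be $V_M$.\qed

\section{Applications and examples}

\subsection{One harmonic function without two-sided bounds}\label{sec5.1}

Let $L=-d^2/dx^2+1$ on $\RR$ and $h(x)=e^x$. Then $T_th=h$, but $\mu_{h^2}$ is not doubling, so \eqref{ULG} fails.

Let $a\in L^1(B(y,\rho))$ with $\norm a_1\le1$ and $\int ah=0$. If $\rho\ge1$, then $\norm{T_ta}_1\le e^{-t}\le\rho/\st$. If $\rho<1$, then $|\int a|\le C\rho$, and so
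$$\norm{T_ta}_1\le Ce^{-t}(\rho+\rho/\st)\le C\rho/\st.$$
Thus \eqref{DC} holds, and $H^1_L(\RR)=H^1_{at}(dx;e^x;r)$ for all $r\in(1,\infty]$.

\subsection{Euclidean ends}

Let $M=\RR^n\#\cdots\#\RR^n$, $n\ge2$, with any number of ends and an arbitrary compact part. Then $\mu$ is doubling, and Theorem \ref{thmC} gives
$$H^1_L(M)=H^1_{at}(\mu;V_M;r),\qquad1<r\le\infty,$$
with the atoms of Definition \ref{def_atoms}. For $n\ge3$, $V_M$ is the space of bounded harmonic functions. This settles the non-symmetric case left open in \cite{PS}. The same equality holds for any Harnack ends of comparable volume growth.

\subsection{The size condition on non-doubling manifolds}\label{sec5.3}

We show that adapted atoms cannot in general be replaced by those of Definition \ref{def_atoms}. Let $M$ be three-dimensional, with a Euclidean end $E_1$ and a cylindrical end $E_2=(0,\infty)\times\mathbb S^2$.

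By \eqref{onesided} and separation of variables, each $v\in V_M$ is bounded on $E_1$ and equals $c|x|+O(1)$ on $E_2$. If $c=0$, then $v$ has zero flux through both ends, and Green's formula shows that $v$ is constant. Thus $V_M=\operatorname{span}(1,h)$, where $h$ is bounded on $E_1$ and $h=|x|+O(1)$ on $E_2$.

For large $R$, take $x_0\in E_2$ with $|x_0|=R$, and let $B=B(x_0,R+3R^{1/3})$. This ball has measure comparable to $R$, and so do its subsets
\begin{gather*}
A_0=\{x\in E_1:R^{1/3}<|x|<2R^{1/3}\},\\
A_1=\{x\in E_2:R/2<|x|<R\},\qquad A_2=\{x\in E_2:R<|x|<3R/2\}.
\end{gather*}
The function $a_R=\sum_j\lambda_j\one_{A_j}/\mu(A_j)$ is orthogonal to $V_M$ for $\lambda_0=1$ and suitable $\lambda_1=-5/2+o(1)$, $\lambda_2=3/2+o(1)$. It is then a bounded multiple of a $(\mu;V_M;\infty)$-atom.

Let $g=\min(\log|x|,\log R)$. Then $\int a_Rg\,d\mu=-\frac23\log R+O(1)$. On the other hand, an adapted $\infty$-atom $b$ on a ball $B(y,\rho)$ has mean zero. So, by \eqref{RD} on the $M_i$,
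$$\Big|\int bg\,d\mu\Big|\le\int_{B(y,\rho)}\log\frac{|y|+\rho}{|x|}\,\frac{d\mu(x)}{m(x,\rho)}\le C.$$
Theorem \ref{thmC} now gives $\norm{a_R}_{H^1_L}\ge c\log R$. By the closed graph theorem, $H^1_{at}(\mu;V_M;r)\not\subseteq H^1_L(M)$ for every $r\in(1,\infty]$.

We do not determine here for which non-doubling connected sums the two atomic spaces agree.

\begin{thebibliography}{99}

\bibitem{CLY} P.~Chen, J.~Li, and L.~Yan, \emph{Poisson area and non-tangential maximal functions on manifolds with ends and applications}, arXiv:2611.04177 (2026).

\bibitem{Co} R.~R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math. \textbf{51} (1974), 269--274.

\bibitem{CW} R.~R. Coifman and G.~Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

\bibitem{DP} J.~Dziuba\'nski and M.~Preisner, \emph{Hardy spaces for semigroups with Gaussian bounds}, Ann. Mat. Pura Appl. (4) \textbf{197} (2018), 965--987.

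\bibitem{FS} C.~Fefferman and E.~M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{GIS} A.~Grigor'yan, S.~Ishiwata, and L.~Saloff-Coste, \emph{Heat kernel estimates on connected sums of parabolic manifolds}, J. Math. Pures Appl. (9) \textbf{113} (2018), 155--194.

\bibitem{GS} A.~Grigor'yan and L.~Saloff-Coste, \emph{Heat kernel on manifolds with ends}, Ann. Inst. Fourier (Grenoble) \textbf{59} (2009), 1917--1997.

\bibitem{HLMMY} S.~Hofmann, G.~Lu, D.~Mitrea, M.~Mitrea, and L.~Yan, \emph{Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates}, Mem. Amer. Math. Soc. \textbf{214} (2011), no.~1007.

\bibitem{La} R.~H. Latter, \emph{A characterization of $H^p(\mathbf R^n)$ in terms of atoms}, Studia Math. \textbf{62} (1978), 93--101.

\bibitem{LS} P.~Li and R.~Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. \textbf{153} (1984), 279--301.

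\bibitem{LT} P.~Li and L.-F. Tam, \emph{Harmonic functions and the structure of complete manifolds}, J. Differential Geom. \textbf{35} (1992), 359--383.

\bibitem{MS} R.~A. Mac\'ias and C.~Segovia, \emph{A decomposition into atoms of distributions on spaces of homogeneous type}, Adv. in Math. \textbf{33} (1979), 271--309.

\bibitem{PS} M.~Preisner and A.~Sikora, \emph{Hardy spaces meet harmonic weights revisited}, arXiv:2212.00547 (2022).

\bibitem{PSY} M.~Preisner, A.~Sikora, and L.~Yan, \emph{Hardy spaces meet harmonic weights}, Trans. Amer. Math. Soc. \textbf{375} (2022), 6417--6451.

\bibitem{SC} L.~Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Ser., vol.~289, Cambridge University Press, 2002.

\bibitem{SY} L.~Song and L.~Yan, \emph{Maximal function characterizations for Hardy spaces associated with nonnegative self-adjoint operators on spaces of homogeneous type}, J. Evol. Equ. \textbf{18} (2018), 221--243.

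\bibitem{U} A.~Uchiyama, \emph{A maximal function characterization of $H^p$ on the space of homogeneous type}, Trans. Amer. Math. Soc. \textbf{262} (1980), 579--592.

\end{thebibliography}

\end{document}
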